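\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\dv}{div}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lab}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Coordinated Motion Planning: One Near-Optimal Schedule for Sum of Costs, Makespan, and All Symmetric Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider \textsc{Multi-Agent Path Finding} in a polyomino that holds one labeled agent in every cell. The polyomino may have any number of holes, as long as any two adjacent cells lie in a common $2\times2$ square. The two standard objectives are the largest arrival time (the \emph{makespan}) and the sum of all arrival times (the \emph{sum of costs}). A constant-factor approximation is known for the makespan in rectangles. For the sum of costs we know of none, even in rectangles.

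We show that a single schedule, computable in expected polynomial time, is within an absolute constant factor of optimal for both objectives, and for every symmetric norm of the arrival times. In fact, there is a constant $c$ such that, for all $t$, it has at most $c$ times as many unfinished agents at time $ct$ as any schedule has at time $t$. The proof consists of
(1)~a conversion of paths into a schedule whose length is linear in their congestion and dilation;
(2)~a planar spanner that preserves congestion as well as dilation;
(3)~a constant-factor bicriteria approximation for the number of agents that must miss a given deadline.
The simultaneous guarantee fails if empty cells or non-planar domains are allowed.

This goes beyond the results of Demaine et al.~\cite{DFKMS} for rectangles and of Fekete et al.~\cite{FKKNRS} for simple polyominoes, both of which concern the makespan.
\end{abstract}

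\section{Introduction}

In \textsc{Multi-Agent Path Finding} (MAPF), labeled agents move in parallel and without collisions from their start cells to their target cells. The \emph{arrival time} of an agent is the time at which it reaches its target for good. A schedule is usually judged by the maximum or by the sum of these times~\cite{Stern}. The sum is the objective of widely used exact solvers such as conflict-based search~\cite{CBS}. Both objectives are NP-hard to minimize, and in general no schedule minimizes both~\cite{YL}.

Approximation results for densely packed agents have centered on the makespan. Demaine et al.~\cite{DFKMS} showed that in a rectangle it is $\Theta(d)$, where $d$ is the largest distance from a start to its target. Fekete et al.~\cite{FKKNRS} turned to simple polyominoes, where narrow passages can force a makespan of $\Omega(d^2)$. They gave bounds in terms of shape parameters that are tight in the worst case for narrow domains. They left open domains that are deep but have small bottlenecks, as well as domains with holes.

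The sum of costs raises a further difficulty. Suppose that two agents at distance $d$ in a rectangle must trade places, and all others start on their targets. The distances add up to $2d$. Yet a travelling agent needs $i$ steps to reach a cell at distance $i$, and the agent whose target is that cell cannot finish earlier. The sum of costs is therefore $\Omega(d^2)$. Finished agents are obstacles, and the unfinished ones form the network on which all remaining traffic runs. A good schedule has to keep this network small at all times, while giving it enough capacity and short enough routes.

\subsection{Our contributions}

We call a polyomino with more than four cells \emph{thick} if any two adjacent cells lie in a common $2\times2$ square of the polyomino. Holes are allowed. For a schedule $S$, let $N_S(t)$ be the number of agents whose arrival time exceeds $t$.

\begin{theorem}\label{thm:main}
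There is an absolute constant $c\in\mathbb N$ with the following property. For every densely packed instance in a thick polyomino, we can compute in expected polynomial time a schedule $S$ that solves the instance and satisfies
\[
N_S(ct)\le c\cdot N_{S'}(t)
\]
for every integer $t\ge0$ and every schedule $S'$ that solves the instance.
\end{theorem}

\begin{corollary}\label{cor:norms}
The schedule $S$ is a $c^2$-approximation for all symmetric norms of the vector of arrival times at once. These include the sum of costs, the makespan, every $\ell_p$-norm, and the sum of the $k$ largest arrival times for every $k$.
\end{corollary}

The case $t=0$ shows that $S$ also approximately minimizes the number of agents that move at all. We make no attempt to optimize $c$, which is very large. The proof has three parts.

\begin{itemize}
\item If starts and targets are joined by paths of congestion and dilation at most $T$, then $O(T)$ time suffices, and only agents close to the paths move (Section~\ref{sec:schedules}).
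\item If a set $U$ of cells connects every displaced agent to its target, then such paths can be confined to $O(|U|)$ cells. Congestion and dilation stay $O(T)$, however poor the connections within $U$ are (Section~\ref{sec:confine}).
\item For every deadline $t$, we compute a configuration that is reachable in time $O(t)$ and leaves a residual task that fits into nearly as few cells as possible. Passing through a suitable sequence of these configurations proves Theorem~\ref{thm:main} (Section~\ref{sec:all}).
\end{itemize}

\subsection{Related work}

\paragraph{Motion planning.}
Yu~\cite{Yu} obtained a constant-factor approximation of the makespan for full grids of any fixed dimension, and Guo and Yu~\cite{GY} obtained small constants for random grid instances. For a simple polyomino with $n$ cells, bottleneck $\zeta$, and depth $\mu$, Fekete et al.~\cite{FKKNRS} achieve makespans $O(n/\zeta)$ and $O((d+\mu)^2/\zeta)$. On a given instance, both can exceed the optimum by a polynomial factor. McManamon and Yu~\cite{MY} bound the worst-case makespan for several graph classes. Geft~\cite{Geft} studies the hardness of the sum of costs on grids. We are not aware of a previous worst-case constant-factor approximation for this objective in any densely packed two-dimensional domain.

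\paragraph{Packet routing.}
Leighton, Maggs, and Rao~\cite{LMR} proved that packets can be delivered in time linear in congestion plus dilation, and Srinivasan and Teo~\cite{ST} showed how to select the paths. These results rely on empty buffer space, of which we have none. Lemma~\ref{lem:timetable} follows Rothvo{\ss}'s proof~\cite{Rothvoss} of the first result, including his way of bounding dependencies. We add that the traffic in the two directions of each edge almost cancels, up to a fixed circulation.

\paragraph{Network design and simultaneous approximation.}
Section~\ref{sec:confine} combines Klein's subset spanner~\cite{Klein} with low-diameter decompositions~\cite{AGMW,Filtser}. That congestion in a plane graph corresponds to distance in its dual is well known, see~\cite{AF}. Lemma~\ref{lem:gather} is a bottom-up aggregation as used in buy-at-bulk design~\cite{HRS}. All-norm guarantees are known in machine scheduling~\cite{AERW}. Doubling the deadlines goes back at least to work on minimum latency~\cite{Blum}, and Goel and Post~\cite{GP} likewise keep only those scales at which a cost changes geometrically.

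\subsection{Preliminaries}

\paragraph{Domain.}
A \emph{polyomino} $P$ is an edge-connected set $V$ of $n$ cells of the square grid. Its \emph{dual graph} $G=(V,E)$ joins cells that share a side. It is planar and has maximum degree at most four. Distances are measured in $G$, and the \emph{components} of a set $W\subseteq V$ are those of $G[W]$.

Throughout, $P$ is thick. This covers all simple polyominoes with $n>1$ in which every instance is solvable, which are the domains treated in~\cite{FKKNRS}. Indeed, no agent can cross a bridge of $G$, every other edge of a simple polyomino lies in a $2\times2$ square, and a lone $2\times2$ square can only be rotated.

\paragraph{Agents.}
Each agent is named after its start cell. A \emph{configuration} is thus a permutation $X$ of $V$, with agent $v$ on cell $X(v)$. A \emph{step} of a graph is a permutation that maps every vertex to itself or to a neighbor. A \emph{transformation} is a step of $G$ without \emph{swaps}, that is, without cycles of length two. A \emph{schedule} is a sequence of transformations, applied at times $1,2,\dots$ to the identity configuration.

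\paragraph{Problem statement.}
An \emph{instance} is a permutation $\pi$ of $V$, and a schedule is \emph{applicable} if it ends in the configuration $\pi$. The arrival time of an agent is the time of its last move, or $0$ if it never moves. We put
\[
\nu(t)=\min\{N_S(t): S\text{ is applicable}\}.
\]
This function is non-increasing. Different values of $t$ may be attained by different schedules.

\paragraph{Routings and flows.}
The \emph{load} of an edge under a family of walks is its total number of traversals. The \emph{width} of the family is the maximum of all loads (congestion) and all walk lengths (dilation). A \emph{routing} of a map $\sigma\colon A\to V$ consists of one walk from $v$ to $\sigma(v)$ for each $v\in A$. Walks can always be shortened to paths. For injective maps, widths are preserved by inversion and are subadditive under composition.

A \emph{flow} $f$ assigns a real number to each edge, relative to a fixed orientation, and $\dv f$ is its vector of net outflows. We identify a walk from $u$ to $v$ with a flow of divergence $\one_u-\one_v$. We use two classical facts. A feasible minimum-cost flow problem with integral data has an integral optimum. The arcs of a directed multigraph whose in- and out-degrees all equal $k$ split into $k$ permutations of its nodes (K\H{o}nig's theorem). ``Compute'' always refers to expected polynomial time.

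\section{From routings to schedules}\label{sec:schedules}

In this section, we show that congestion and dilation are the only obstacles to fast reconfiguration, even though no cell is empty.

\begin{theorem}\label{thm:steps}
Let $G'$ be a planar graph of maximum degree at most four, and let $\sigma$ be a permutation of its vertices, given with a routing of width at most $T$, where $T\ge1$. We can compute a sequence of $O(T)$ steps of $G'$ whose product is $\sigma$.
\end{theorem}

Steps may contain swaps. We remove these as in~\cite{DFKMS,FKKNRS}.

\begin{lemma}\label{lem:swap}
For $U\subseteq V$, every step of $G[U]$ is a product of $O(1)$ transformations that involve only cells within distance four of $U$.
\end{lemma}
\begin{proof}
The cycles of length at least three form one transformation. Each swapped edge lies in a $2\times2$ square. Some edge leaves this square and hence lies in a second, overlapping square. In the union of two overlapping $2\times2$ squares, every permutation is a product of $O(1)$ transformations~\cite[Section~2]{FKKNRS}. Each of these unions meets $O(1)$ others, so we can process them in $O(1)$ batches of pairwise disjoint ones.
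\end{proof}

To prove Theorem~\ref{thm:steps}, we let some agents travel while the others stand in for empty space. The latter get displaced, but so little that we can afford to bring them back recursively. We first make room for them.

\lab{Bags and hops.}
Suppose the vertices of $G'$ are partitioned into \emph{bags} $B_u$, indexed by the nodes $u$ of a graph $H$. An \emph{$H$-routing} of a permutation $\sigma$ gives, for every vertex $v$, a walk in $H$ from the bag of $v$ to the bag of $\sigma(v)$. A \emph{hop} is a permutation that maps every vertex into its own bag or an adjacent one.

\begin{lemma}\label{lem:bags}
Let $K$ be a constant, and let $G'$ be connected with at least $100K$ vertices. We can compute bags and a graph $H$ without isolated nodes such that
\begin{enumerate}[(a)]
\item $|B_u|\ge K\deg_H(u)$ for every node $u$;
\item every routing of width $T\ge 1$ yields an $H$-routing of width $O(T)$;
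\item every hop is a product of $O(1)$ steps.
\end{enumerate}
\end{lemma}
\begin{proof}
From a rooted spanning tree, repeatedly cut off a lowest subtree with at least $10K$ vertices, and merge the final remainder with an adjacent piece. This gives at least two connected clusters $C_u$, each with between $10K$ and $50K$ vertices. Their adjacency graph $H$ is planar, so it has an orientation with out-degrees at most five. For every arc $(u,u')$, we hand $K$ vertices of $C_u$ over to $u'$, using different vertices for different arcs. The resulting sets are the bags. Each cluster keeps at least $5K$ vertices and receives $K$ per incoming arc, which proves~(a).

For (b), contract the clusters and add at most one edge at either end of each walk. An edge of $H$ represents $O(1)$ edges of $G'$ and $K$ vertices that were handed over, so the loads are $O(T)$.

For (c), note that every permutation of a connected set of bounded size is a product of $O(1)$ swaps. Each bag lies in such a set, namely its cluster together with the adjacent clusters, and each of these sets meets $O(1)$ others. Hence we can permute within all bags, or within all clusters, in $O(1)$ steps.

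A hop induces a directed multigraph on the nodes of $H$ with in- and out-degree $|B_u|=O(1)$ at $u$. After padding with loops, it splits into $O(1)$ steps $\theta$ of $H$. Fix vertices $c_u\in B_u\cap C_u$. Since we can permute within bags, it suffices to realize, for each $\theta$, the permutation that maps each $c_u$ to $c_{\theta(u)}$ and fixes all other vertices. The clusters are connected, so the nontrivial cycles of $\theta$ lift to disjoint cycles or single edges of $G'$. One step along these passes exactly one agent from $C_u$ to $C_{\theta(u)}$ whenever $\theta(u)\ne u$. Permuting within clusters before and after this step gives the desired permutation.
\end{proof}

Next, we time the travelling agents so that their net flow hardly varies.

\begin{lemma}\label{lem:timetable}
There is a constant integer $L\ge7$ with the following property. Consider paths in a graph, of width at most $T$ for an integer $T\ge L^2$, whose sum is a circulation. We can compute an integral circulation $g$ with $\|g\|_\infty\le L$ and assign each edge traversal to one of at most $T/16$ consecutive rounds such that
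\begin{enumerate}[(a)]
\item each traversal of a path is in the same round as the preceding one or in the next round, and a path has at most $2L$ traversals per round;
\item each edge is traversed at most $2L$ times per round in each direction;
\item $\sum_r|f_r(e)-g(e)|\le T/16$ for each edge $e$, where $f_r$ is the flow formed by the traversals of round $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M=320$, and let $L\ge M$ be sufficiently large. Let $m\ge1$ be maximal with $L^{2^m}\le T$. Put $w_\ell=L^{2^{\ell-1}}$ for $1\le\ell\le m$ and $w_{m+1}=MT$. Then $w_{\ell-1}^2\le w_\ell\le w_{\ell-1}^5$ for $2\le\ell\le m+1$.

The $j$-th edge of path $i$ is traversed at the real time
\[
\tau_i(j)=j+\xi_i+\sum_{\ell=1}^m F_{i,\ell}(j),
\]
which belongs to round $\lfloor\tau_i(j)/L\rfloor$. Here $\xi_i$ is a \emph{variable of level $m+1$}. The function $F_{i,\ell}$ interpolates linearly between \emph{variables of level $\ell$} placed at the multiples of $w_\ell^2$. All variables are independent, and those of level $\ell$ are uniform on $\{0,\dots,w_\ell-1\}$.

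The slopes of the $F_{i,\ell}$ have total absolute value at most $\sum_\ell1/w_\ell\le1/2$. So $\tau_i(j+1)-\tau_i(j)\in[1/2,3/2]$, and (a) always holds. Moreover, $0\le\tau_i(j)-\xi_i\le2T$, so there are $R=\lceil(M+2)T/L\rceil\le(M+3)T/L\le T/16$ rounds.

Let $Y_{e,r}$ count the traversals of the directed edge $e$ in round $r$. Owing to $\xi_i$, a traversal falls into round $r$ with probability at most $L/(MT)$, so $\mathbb E Y_{e,r}\le L/M$. The probability equals $L/(MT)$ if $[rL,(r+1)L)\subseteq[2T,MT)$. We call such rounds \emph{regular}. At most $4T/L+3\le5T/L$ rounds are not regular.

We fix the variables level by level, for $\ell=m+1,\dots,1$. We claim that level $\ell$ can be fixed so that the conditional expectation of each $Y_{e,r}$ changes by at most $Lw_\ell^{-1/20}$. These bounds add up to at most $\delta L$, where $\delta=2L^{-1/20}\le1$. We may thus assume inductively that all current expectations are at most $2L$. Write $w=w_\ell$.

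The new conditional expectation of $Y_{e,r}$ is a sum of independent terms, one for each path. Each term is at most $b=2Lw^{-1/5}$. For $\ell=1$ this holds because $b\ge1$. For $\ell\ge2$, some variable of level $\ell-1$ has coefficient at least $1/2$ in $\tau_i(j)$. Given all other variables, at most $2L$ of its $w_{\ell-1}\ge w^{1/5}$ values lead to round $r$. By the Chernoff bound, the bad event of a change by more than $Lw^{-1/20}$ has probability at most
\[
p=2\exp\Bigl(-\frac{L^2w^{-1/10}}{3\cdot2L\cdot b}\Bigr)=2\exp(-w^{1/10}/12).
\]

Call a path \emph{relevant} to $(e,r)$ if it currently has a positive probability of traversing $e$ in round $r$. The time of a traversal depends on at most two variables per level, so this probability is then at least $\prod_{k\le\ell}w_k^{-2}\ge w^{-4}$. Thus at most $2Lw^4$ paths are relevant, and the bad event depends on at most $4Lw^4$ variables of level $\ell$. Conversely, such a variable affects at most $2w^2$ traversals. Each of these is already confined to a time interval of length $2w$, which meets at most $w$ rounds. So a bad event shares variables with at most $D=8w^8$ others. As $w\ge L$ is large, $\mathrm e\,p\,(D+1)\le1$. Under this condition, the algorithmic local lemma~\cite{MT} finds values that avoid all bad events. The conditional expectations can be evaluated by enumerating at most $w^4$ outcomes per traversal. This proves the claim.

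In the end, every $Y_{e,r}$ is within $\delta L$ of its initial expectation, which gives (b). Let $f$ be the sum of the paths. By flow integrality, we can round the circulation $Lf/(MT)$ to an integral circulation $g$, changing each value by at most one. In regular rounds $\mathbb Ef_r=Lf/(MT)$. In all other rounds, both sides are at most $L/M$ in absolute value. Hence, for large $L$,
\[
\sum_r|f_r(e)-g(e)|\le R(2\delta L+1)+\frac{5T}{L}\cdot\frac{2L}{M}\le(M+3)\Bigl(2\delta+\frac1L\Bigr)T+\frac T{32}\le\frac T{16}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steps}]
Let $K=2L^2$. We treat the components of $G'$ in parallel. Those with fewer than $100K$ vertices need $O(1)$ swaps. For the others, by Lemma~\ref{lem:bags}, it suffices to write a permutation $\sigma$ with an $H$-routing of width at most $T$ as a product of $h(T)=O(T+1)$ hops. We may assume that the routing consists of paths.

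Split each bag $B_u$ into $\lceil|B_u|/8\rceil\le|B_u|/4$ groups of at most eight vertices. The arcs $(v,\sigma(v))$, padded with loops, form a multigraph on the groups with all in- and out-degrees equal to eight. K\H{o}nig's theorem splits the agents into eight classes. In each class, as many agents start in $B_u$ as end there, and this number is at most $|B_u|/4$. By changing targets within their bags, which one final hop repairs, we may assume that $\sigma$ maps each class to itself.

We handle the classes in turn. The agents of the current class are \emph{active}. All others are \emph{passive} and have to end up where they currently are.

\lab{Case $T\le L^2$.}
Consider an active agent on a vertex $y_0$ whose path has $k\ge0$ inner nodes. Reserve vertices $y_1,\dots,y_k$ with passive agents in the corresponding bags. Different agents can use different vertices, since at most $T\deg(u)\le|B_u|/2$ are needed in $B_u$. For all active agents in parallel, exchange the contents of $y_0$ and $y_1$, then those of $y_1$ and $y_2$, and so on up to $y_k$. One more hop, with $y_{i-1}\mapsto y_i$ and $y_k\mapsto\sigma(y_0)$, delivers the active agents and restores the passive ones. Thus $h(L^2)=O(1)$.

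\lab{Case $T>L^2$.}
Apply Lemma~\ref{lem:timetable} to the paths of the active agents. In round $r$, the active agents make their assigned traversals. In addition, passive agents realize the flow $g-f_r$, each of them crossing at most one edge of $H$. The total flow $g$ is a circulation, so all bags remain exactly full.

This takes at most $3L\deg(u)$ passive agents from $B_u$, and these are available. At the start of the round, $B_u$ holds at most $|B_u|/4$ active agents that have not started and at most $|B_u|/4$ that have finished. Any other active agent in $B_u$ arrived in the previous round, so there are at most $2L\deg(u)$ of those. This leaves at least $(L^2-2L)\deg(u)\ge3L\deg(u)$ passive agents.

Each round is a permutation with an $H$-routing of width at most $7L\le L^2$. By the first case, it takes $O(1)$ hops. After the last round, one hop within the bags puts the active agents on their targets. The passive agents are now permuted among their own vertices. Each has crossed at most $T/16$ edges, and by Lemma~\ref{lem:timetable}(c), their walks put a load of at most $T/16$ on each edge. We undo their permutation recursively. Altogether $h(T)\le8h(\lfloor T/16\rfloor)+O(T)$, so $h(T)=O(T)$. The recursion has polynomially many calls.
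\end{proof}

Every instance has a routing of width at most $n$. Hence applicable schedules exist, and $\nu(t)=0$ for some $t=O(n)$.

\section{Confining a routing to few cells}\label{sec:confine}

The paths of a routing may cover far more cells than there are agents to be moved, and every covered cell delays an agent. We now show that, up to a constant factor, a good routing needs no more cells than mere connectivity does.

\lab{Enclosure.}
A set $U\subseteq V$ \emph{encloses} a permutation $\sigma$ if $\sigma$ fixes all cells outside $U$ and maps each component of $U$ to itself. If $U$ encloses $\sigma$ and $U'$ encloses $\sigma'$, then $U\cup U'$ encloses $\sigma^{-1}\sigma'$.

\begin{theorem}\label{thm:confine}
Let a permutation $\sigma$ of $V$ be given with a routing of width at most $T$, where $T\ge1$, and with a set $U$ that encloses it. We can compute a set $U'\supseteq U$ with $|U'|=O(|U|)$ and a routing of $\sigma|_{U'}$ in $G[U']$ of width at most $4T$.
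\end{theorem}

We rely on two results about planar graphs.

\begin{theorem}[Abraham et al.~\cite{AGMW}, see also Filtser~\cite{Filtser}]\label{thm:decomp}
Given a planar graph with positive edge lengths $w$ and a number $T>0$, one can sample in polynomial time a partition of the vertices with the following properties. Each part induces a connected subgraph of diameter at most $T$, and each edge $e$ joins different parts with probability $O(w(e)/T)$.
\end{theorem}

\begin{theorem}[Klein~\cite{Klein}]\label{thm:klein}
Given a planar graph and terminals that are connected by a tree with $k$ edges, one can compute a subgraph with $O(k)$ edges in which all distances between terminals are at most twice the original ones.
\end{theorem}

A spanner alone may send far too many paths through one edge. We avoid this by first cutting the plane into regions that little traffic crosses, and then building a spanner in each region.

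\begin{lemma}\label{lem:spanner}
Let a plane graph $\Gamma$ be the union of a tree $F$ with at least one edge and a family of paths with ends in $F$. Suppose that the paths have total length $\Lambda$ and loads at most $T$. We can compute for each path a walk with the same ends and at most twice the length, such that the walks have loads at most $3T$ and use $O(|E(F)|+\Lambda/T)$ distinct edges.
\end{lemma}
\begin{proof}
The \emph{face graph} has the faces of $\Gamma$ as its nodes. For every edge $e\notin F$, it has an edge between the faces on the two sides of $e$, whose length is the load of $e$. Apply Theorem~\ref{thm:decomp} to this planar graph. Call an edge $e\notin F$ \emph{cut} if its two sides are in different parts. By resampling, we may assume that $O(\Lambda/T)$ edges are cut. In the graph formed by $F$ and the cut edges, let $J$ be the component that contains $F$.

As $J$ is connected, each face $\Phi$ of $J$ is an open disk on the sphere, bounded by one closed walk. We cut along this walk. This turns the part of $\Gamma$ in $\Phi$ into a graph $\Gamma_\Phi$ drawn in a closed disk, whose boundary is a cycle $\partial\Phi$. Over all $\Phi$, every edge of $J$ has two copies and every other edge has one.

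Split the given paths at the vertices of $J$. Each piece is an edge of $J$ or a \emph{chord}, that is, a path through the interior of some $\Gamma_\Phi$ with both ends on $\partial\Phi$. We claim:
\begin{equation}\label{eq:interval}
\text{for every cyclic interval $I$ of $\partial\Phi$, at most $T$ chords have exactly one end in $I$.}
\end{equation}
An interior edge of $\Gamma_\Phi$ that touches $\partial\Phi$ is not cut, since it would otherwise belong to $J$. Going around $\partial\Phi$, we see that all faces of $\Gamma$ in $\Phi$ that touch $\partial\Phi$ belong to the same part. We may assume that $I$ is neither empty nor the whole cycle. Let $e_1,e_2$ be the two edges of $\partial\Phi$ that leave $I$. The faces next to $e_1$ and $e_2$ are joined in the face graph by a path of length at most $T$ that stays within their part. This path crosses no cut edge and no edge of $F$, so it stays in $\Phi$. It yields a curve from $e_1$ to $e_2$ that separates $I$ from the rest of $\partial\Phi$. Each chord with exactly one end in $I$ uses an interior edge crossed by this curve, and these edges have total load at most $T$. This proves~\eqref{eq:interval}.

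Apply Theorem~\ref{thm:klein} to $\Gamma_\Phi$, with the vertices of $\partial\Phi$ as terminals. We obtain a connected subgraph $D_\Phi$ with $O(|\partial\Phi|)$ edges. Give its $i$-th edge the length $1+2^{-i}$. Then shortest paths in $D_\Phi$ are unique and have the minimum number of edges. Replace every chord by the shortest path in $D_\Phi$ between its ends. Lengths at most double, and the number of edges used is $O(|E(J)|)=O(|E(F)|+\Lambda/T)$.

To bound the loads, consider an edge $e=xy$ of $D_\Phi$. It belongs to the shortest-path tree of $D_\Phi$ rooted at $y$. Deleting $e$ splits this tree into two vertex-disjoint trees. Let $I$ be the set of terminals in the one that contains $x$. Disjoint trees in a disk cannot contain interleaved pairs of boundary points, so $I$ is a cyclic interval. Suppose that the shortest path from a terminal $a$ to a terminal $b$ traverses $e$ from $x$ to $y$. Its subpaths are shortest paths, so $a\in I$ and $b\notin I$. By~\eqref{eq:interval}, at most $T$ chords are rerouted through $e$.

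Every edge of $\Gamma$ has at most two copies. Including the pieces that were left unchanged, its load is at most $3T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:confine}]
In a component of $U$ with at most $T$ cells, we route along a spanning tree. This has width at most $T$.

There are at most $|U|/T$ other components. For each of them we form a \emph{group}. A group consists of a connected \emph{core}, initially the component, and of paths with ends in the core, initially the given paths that start in the component. Suppose that two groups have a cell in common, on their cores or on their paths. Then at most $2T$ further cells connect the two cores. We add these cells and merge the two groups, with their cores and their paths.

After fewer than $|U|/T$ merges, the groups are vertex-disjoint. Their cores have at most $3|U|$ cells in total, and their paths have total length at most $T|U|$. We apply Lemma~\ref{lem:spanner} to each group, with a spanning tree of its core. Let $U'$ consist of $U$ and the $O(|U|)$ cells on the resulting walks. Together with the small components, the width is at most $4T$.
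\end{proof}

\section{Near-optimal progress at all times}\label{sec:all}

We now prove Theorem~\ref{thm:main}. Section~\ref{sec:deadline} deals with a single deadline, and Section~\ref{sec:chain} combines the solutions for different deadlines.

\subsection{A checkpoint for one deadline}\label{sec:deadline}

\lab{Checkpoint.}
A \emph{checkpoint} $(X,U)$ is a configuration $X$, given with a routing, together with a set $U$ that encloses the residual permutation $\pi X^{-1}$. In other words, each agent $v$ is on its target, or $X(v)$ and $\pi(v)$ lie in the same component of $U$. The \emph{width} of the checkpoint is that of the routing, and its \emph{size} is $|U|$.

\begin{observation}\label{obs:opt}
For every $t\ge0$, there is a checkpoint $(X^*,U^*)$ of width at most $t$ and size $\nu(t)$.
\end{observation}
\begin{proof}
Take an applicable schedule that attains $\nu(t)$, and let $X^*$ be its configuration at time $t$. A transformation uses each edge at most once, so the trajectories up to time $t$ have width at most $t$. Let $U^*$ consist of the cells held at time $t$ by agents that move later. All other agents block their targets forever, so all later motion takes place within $U^*$.
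\end{proof}

\begin{theorem}\label{thm:checkpoint}
For every integer $t$ with $0\le t=O(n)$, we can compute a checkpoint of width $O(t)$ and size $O(\nu(t))$.
\end{theorem}

We use two rounding results.

\begin{theorem}[Goemans and Williamson~\cite{GW}]\label{thm:gw}
Given a graph with nonnegative edge costs and pairs of terminals, one can compute a forest that connects every pair and has the following property. Its cost is at most twice that of any nonnegative edge vector that gives total value at least one to every cut separating a pair.
\end{theorem}

\begin{theorem}[Karp et al.~\cite{KLRTVV}, see~\cite{ST}]\label{thm:round}
Given unit flows between pairs of vertices, along paths of length at most $D$ and with total loads at most $C$, one can compute one such path for each pair so that all loads are at most $C+D$.
\end{theorem}

\lab{Weight.}
For fixed $t\ge1$, the \emph{weight} of a set $W\subseteq V$ with $k$ components is $\omega(W)=|W|+tk$. It is subadditive under unions. The next two lemmas enlarge a set at little cost. In both, $a\ge1$ is a constant.

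\begin{lemma}[Linking]\label{lem:link}
Given $W$, we can compute $W'\supseteq W$ with $\omega(W')\le(a+1)\,\omega(W)$ such that any two cells of $W$ at distance at most $at$ lie in the same component of $W'$.
\end{lemma}
\begin{proof}
While two such cells are in different components, add a shortest path between them. This adds at most $at$ cells and reduces the number of components.
\end{proof}

\begin{lemma}[Gathering]\label{lem:gather}
Let every cell of $A\subseteq V$ be within distance $at$ of $W$. We can compute an injection $\varphi\colon A\to V$ with a routing of width $O(t)$ such that $\omega(W\cup\varphi(A))\le\omega(W)+2|A|$. Moreover, $\varphi$ fixes each cell of $A\cap W$ and maps $A\setminus W$ into $V\setminus W$.
\end{lemma}
\begin{proof}
Grow a breadth-first forest from $W$ up to depth $at$, and delete $W$. In the resulting trees, the roots are adjacent to $W$ and each cell has at most three children. Repeatedly detach a lowest subtree with at least $t$ cells of $A$. Such a subtree has at most $3t$ cells of $A$. In the end, there are at most $|A|/t$ detached pieces. Each remaining piece has fewer than $t$ cells of $A$, and its root is adjacent to $W$.

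In a piece with $k\ge1$ cells of $A$, map these cells bijectively onto a connected set of $k$ cells of the piece that contains its root, and route along the tree. Lengths are at most $2at$ and loads at most $3t$. Only the detached pieces can create new components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:checkpoint}]
Write $\nu=\nu(t)$. For the analysis only, fix $(X^*,U^*)$ as in Observation~\ref{obs:opt}, with walks $q_v$ from $v$ to $X^*(v)$.

If $t=0$, then $U^*$ connects $v$ to $\pi(v)$ whenever these differ. Theorem~\ref{thm:gw} gives a forest with at most $2\nu$ edges that does the same. The ends of its edges, with the identity configuration, form the checkpoint.

Now let $t\ge1$. Call a component of $U^*$ \emph{large} if it has more than $t$ cells. The union of the large components has weight at most $2\nu$. The construction has four phases, which produce sets $W_1\subseteq W_2\subseteq W_3\subseteq W_4$ of weight $O(\nu)$.
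\begin{enumerate}[(I)]
\item We select a set $Z$ of \emph{late} agents and route all others to their targets.
\item We route each late agent to a cell that is connected to its target within $W_2$.
\item Some cells now receive two agents and others none. We repair this by redirecting $O(\nu)$ agents.
\item The targets of the redirected agents may be scattered. We pass their roles on to agents whose targets are cheap to connect.
\end{enumerate}

\lab{Phase (I).}
Give the edges of $G$ cost one, and add a root that is joined to every cell by an edge of cost $t$. Consider the linear program that minimizes the cost of a nonnegative edge vector $y$ in this graph, subject to the following constraints.
\begin{itemize}
\item Each agent $v$ has a value $z_v\in[0,1]$ and sends $1-z_v$ units from $v$ to $\pi(v)$ along walks in $G$ of length at most $2t$. The total load of each edge is at most $2t$.
\item Every cut between $\pi(v)$ and the root has $y$-value at least $z_v$.
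\end{itemize}
The walks can be described by flows in a layered graph, and the cut constraints can be separated by minimum cuts. So the program is solvable in polynomial time.

Its value is at most $2\nu$. To see this, let $y$ select a spanning tree and one root edge for every large component, and put $z_v=1$ if $\pi(v)$ is in a large component. Every other agent follows $q_v$. It is then on its target, or it continues there within a component of at most $t$ cells. These walks have width at most $2t$.

Take an optimal solution and let $Z=\{v:z_v>1/2\}$. For $v\notin Z$, scale the flow of $v$ to value one. Theorem~\ref{thm:round} gives paths $p_v$ from $v$ to $\pi(v)$, of length at most $2t$ and with loads at most $6t$. If $Z=\emptyset$, we return $(\pi,\emptyset)$. Otherwise, Theorem~\ref{thm:gw}, compared with the vector $2y$, gives a tree of cost at most $8\nu$ that connects $\pi(Z)$ to the root. Its cells form a set $W_1\supseteq\pi(Z)$ with $\omega(W_1)\le16\nu$. In particular, $|Z|=O(\nu)$.

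\lab{Phase (II).}
Call an agent $v$ \emph{far} if its distance to $\pi(v)$ exceeds $2t$. Choose a maximal set $Y$ of start cells of far agents with pairwise distances greater than $4t$. For each far agent $v$, choose $\eta(v)\in Y$ within distance $4t$ of $v$.

For a far agent $v$, the cell $X^*(v)$ is within distance $t$ of $v$, and hence more than $t$ away from $\pi(v)$. So $X^*(v)$ and $\pi(v)$ lie in the same large component. The first $t$ cells of a path between them in $U^*$ are within distance $2t$ of $v$. The balls of radius $2t$ around the cells of $Y$ are disjoint, so $|Y|\le\nu/t$.

It follows that the union of $Y$ and the large components has weight at most $4\nu$. Linking it with $a=5$ gives a set of $O(\nu)$ cells that connects $\eta(v)$ to $X^*(v)$, and thus to $\pi(v)$, for every far agent $v$. Theorem~\ref{thm:gw} therefore computes a forest with $O(\nu)$ edges that connects all pairs $(\eta(v),\pi(v))$. We add to $W_1$ the set $Y$ and those trees of the forest that meet $Y$. The resulting set $W$ has weight $O(\nu)$ and satisfies:
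\begin{equation}\label{eq:near}
\text{every $v\in Z$ is within distance $4t$ of the component of $W$ that contains $\pi(v)$.}
\end{equation}
For agents that are not far, this is immediate. Property~\eqref{eq:near} passes to all supersets of $W$.

Apply Lemma~\ref{lem:gather} to $W$ and the start cells $Z$, and let $\varphi$ be the resulting injection. By~\eqref{eq:near}, each $\varphi(v)$ is within distance $O(t)$ of the component of $\pi(v)$. Linking $W\cup\varphi(Z)$ gives a set $W_2$ of weight $O(\nu)$ in which $\varphi(v)$ and $\pi(v)$ lie in the same component for all $v\in Z$.

For $v\in Z$, let $p_v$ be the path from $v$ to $\varphi(v)$. Now every agent has a path $p_v$, and at most two of these paths end in any cell. Their width is at most some integer $T$ with $t\le T=O(t)$.

\lab{Phase (III).}
Let $b=\one_{\varphi(Z)}-\one_{\pi(Z)}$. We first construct a flow $f$ with $\dv f=b$ and $\|f\|_\infty=O(t)$ that uses only $O(\nu)$ cells.

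Let $Z^+=Z\cup\pi^{-1}(U^*)$. The permutations $X^*$ and $\pi$ agree outside $Z^+$, so $X^*(Z^+)=\pi(Z^+)$. Hence the flow $f^*=\sum_{v\in Z^+}(q_v-p_v)$ satisfies
\[
\dv f^*=b,\qquad\|f^*\|_\infty\le2T,\qquad\|f^*\|_1\le2T|Z^+|=O(t\nu).
\]
This flow is unknown to the algorithm, and it may be spread over too many cells. We bundle it into multiples of $t$.

The vector $b$ sums to zero on each component of $W_2$. So we can compute an integral flow in $G[W_2]$ with divergence $b$. Reduce its values modulo $t$ to obtain a flow $r$ in $G[W_2]$ with $\|r\|_\infty<t$. Then $(b-\dv r)/t$ is integral. Compute an integral flow $g$ that minimizes $\|g\|_1$ subject to
\[
\dv g=(b-\dv r)/t\qquad\text{and}\qquad\|g\|_\infty\le\lceil3T/t\rceil.
\]
The flow $(f^*-r)/t$ is a fractional solution. Hence $g$ exists, and $\|g\|_1=O(\nu+|W_2|)=O(\nu)$. Put $f=r+tg$, and let $W_3$ consist of $W_2$ and the ends of all edges used by $g$. The divergence of $g$ vanishes outside $W_2$. By minimality, every component of the support of $g$ therefore meets $W_2$. Thus $\omega(W_3)=O(\nu)$.

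Let $A=W_3\cup\pi^{-1}(W_3)$. Then $Z\subseteq A$, $|A|=O(\nu)$, and $W_3\subseteq A\cap\pi(A)$. We claim that we can compute a bijection $\beta\colon A\to\pi(A)$ with a routing of width $O(t)$.

The flow $f+\sum_{v\in A}p_v$ has divergence $\one_A-\one_{\pi(A)}$, which vanishes on $W_3$. We repeat a small fraction of it over time, in the manner of Ford and Fulkerson~\cite{FF}. Put $\Lambda=4T+8\|f\|_\infty+2=O(t)$, and place one unit of mass on each cell of $A$. In each of $\Lambda$ time steps, send $|f(e)|/\Lambda$ across every edge $e$ in the direction of $f$. Also dispatch $1/\Lambda$ from every $v\in A$ along $p_v$, where it advances by one edge per time step until it reaches the end.

The required mass is always present. A cell of $A\setminus W_3$ dispatches one unit in total, and $f$ does not touch it. A cell of $W_3$ would always hold one unit if dispatched mass arrived instantly. At most two paths end there, and each has at most $T/\Lambda$ in transit. So the cell holds at least $1-2T/\Lambda\ge1/2$, while it sends out at most $(4\|f\|_\infty+1)/\Lambda\le1/2$ per time step.

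After $\Lambda+T$ time steps, each cell of $\pi(A)$ holds one unit. No edge carries more than $(\|f\|_\infty+T)/\Lambda\le1$ in any time step. We thus have a feasible flow from $A$ to $\pi(A)$ in the time-expanded network with $\Lambda+T$ time steps, capacity one on moving arcs, and unbounded capacity on waiting arcs. Compute an integral such flow and decompose it into paths. These define $\beta$ and a routing of width at most $2(\Lambda+T)$, as claimed.

\lab{Phase (IV).}
Let $v\in A$ with $\pi(v)\notin W_3$. Then $v\in W_3$ and $v\notin Z$, so $\pi(v)$ is within distance $2t$ of $W_3$. We may therefore apply Lemma~\ref{lem:gather} to $W_3$ and $\pi(A)$. Let $\psi$ be the resulting injection. The set $W_4=W_3\cup\psi(\pi(A))$ has weight $O(\nu)$.

Consider the injection $\gamma=\pi^{-1}\psi\pi\colon A\to V$. If $\pi(v)\in W_3$, then $\gamma(v)=v$. In particular, $Z\subseteq\gamma(A)$. Otherwise, both $\pi(v)$ and $\pi(\gamma(v))=\psi(\pi(v))$ lie outside $W_3$, so neither $v$ nor $\gamma(v)$ is late. We can then walk from $v$ to $\gamma(v)$ along $p_v$, the routing of $\psi$, and the reverse of $p_{\gamma(v)}$. So $\gamma$ has a routing of width $O(t)$.

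We let agent $\gamma(v)$ take over the role of agent $v$, and define
\[
X(u)=\begin{cases}\psi\beta\gamma^{-1}(u)&\text{if }u\in\gamma(A),\\ \pi(u)&\text{otherwise.}\end{cases}
\]
The first line maps $\gamma(A)$ bijectively onto $\psi(\pi(A))=\pi(\gamma(A))$, so $X$ is a permutation. It has a routing of width $O(t)$. Indeed, the first line composes three injections with such routings, and the agents of the second line are not late and can use their paths $p_u$.

Finally, let $u\in\gamma(A)$. Both $X(u)$ and $\pi(u)$ lie in $W_4$. The cell $u$ is within distance $4t$ of the component of $W_4$ that contains $\pi(u)$. This follows from~\eqref{eq:near} if $u\in Z$, and from the length of $p_u$ otherwise. Hence $X(u)$ is within distance $O(t)$ of that component. Linking $W_4$ gives a set $U$ of size $O(\nu)$ in which $X(u)$ and $\pi(u)$ are connected for all $u\in\gamma(A)$. So $(X,U)$ is the desired checkpoint.
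\end{proof}

\subsection{One schedule for all deadlines}\label{sec:chain}

Checkpoints for different deadlines are computed independently and may disagree on which agents are late. Theorem~\ref{thm:confine} lets us move from one to another quickly while disturbing few agents.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t_0=0$ and $t_k=2^{k-1}$ for $k\ge1$. For $k=0,1,\dots$, use Theorem~\ref{thm:checkpoint} to compute a checkpoint $(X_k,U_k)$ for the deadline $t_k$, until $U_k=\emptyset$. This happens for some $t_k=O(n)$. The first configuration is the identity, and the last one is $\pi$.

We keep only those checkpoints at which the size halves. Let $k_0=0$. While $U_{k_j}\ne\emptyset$, let $k_{j+1}$ be the smallest $k>k_j$ with $|U_k|\le|U_{k_j}|/2$. \emph{Stage $j$} of the schedule $S$ realizes the permutation
\[
X_{k_{j+1}}X_{k_j}^{-1}=\bigl(\pi X_{k_{j+1}}^{-1}\bigr)^{-1}\bigl(\pi X_{k_j}^{-1}\bigr).
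\]
The left-hand side provides a routing of width $O(t_{k_{j+1}})$. The right-hand side shows that $U_{k_j}\cup U_{k_{j+1}}$ encloses the permutation. We apply Theorem~\ref{thm:confine}, then Theorem~\ref{thm:steps} to the resulting subgraph, and then Lemma~\ref{lem:swap}. Stage $j$ thus consists of $O(t_{k_{j+1}})$ transformations, which together involve $O(|U_{k_j}|)$ cells. The schedule ends in $\pi$.

Given $t\ge0$, let $k$ be minimal with $t_k\ge t$, so that $t_k\le2t$. Let $j$ be maximal with $k_j\le k$. The deadlines grow geometrically, so the stages before stage $j$ are over by time $O(t_k)=O(t)$. If $U_{k_j}=\emptyset$, no agent moves after that. Otherwise $k<k_{j+1}$, and therefore
\[
|U_{k_j}|\le2|U_k|=O(\nu(t_k))=O(\nu(t)).
\]
The sizes of the retained checkpoints decrease geometrically. So the stages from $j$ onward involve $O(|U_{k_j}|)$ cells in total, and only the agents on these cells still move. Hence $N_S(ct)\le c\,\nu(t)$ for an absolute constant $c$.
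\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norms}]
The $k$ largest arrival times of $S$ add up to $\sum_{t\ge0}\min\{k,N_S(t)\}$. Since $N_S$ is non-increasing, every applicable schedule $S'$ satisfies
\[
\sum_{t\ge0}\min\{k,N_S(t)\}\le c\sum_{t\ge0}\min\{k,N_S(ct)\}\le c^2\sum_{t\ge0}\min\{k,N_{S'}(t)\}.
\]
It remains to apply Ky Fan's dominance principle~\cite{Bhatia}. It states that if $x$ and $y$ are nonnegative vectors and, for every $k$, the $k$ largest entries of $x$ sum to at most those of $y$, then $\|x\|\le\|y\|$ for every norm that is invariant under permutations and sign changes of the coordinates.
\end{proof}

\section{Conclusions and future work}

For densely packed agents in a thick polyomino, the choice among symmetric norms of the arrival times matters only up to a constant factor, and one efficiently computable schedule serves them all. The guarantee holds for each individual instance. This includes the deep domains with small bottlenecks and the thick domains with holes that were left open in~\cite{FKKNRS}. Two examples show that it depends on both dense packing and planarity.

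\lab{Empty cells.}
Consider a frame of width two around a square hole of side length $\ell^3$. Fill $\ell^2$ consecutive columns of its top side with agents that start on their targets. One more agent has to get from one end of this block to the other, and all remaining cells are empty. Treating empty cells as dummy agents, Section~\ref{sec:schedules} gives makespan $O(\ell^2)$. Going around the hole gives a sum of costs of $O(\ell^3)$. However, every schedule in which the agent crosses the block has a sum of costs of $\Omega(\ell^4)$, by the argument in the introduction. Every other schedule has makespan $\Omega(\ell^3)$. So each schedule loses a factor of $\Omega(\ell)$ in one of the two objectives.

\lab{Non-planar domains.}
Fix $g\ge3$, and let $\Gamma$ be a graph on $k$ vertices with girth greater than $g$ and the largest possible number $m$ of edges. By maximality, its diameter is less than $g$. Since there are graphs of arbitrarily large girth and average degree, we can choose $k$ with $m\ge g^2k$. Replace each vertex by a path with one node per incident edge, and each edge by a \emph{corridor} of length $m$ between the corresponding nodes. The result has maximum degree three. We fill it with agents, allow swaps, and ask that the agents at the two ends of each corridor trade places.

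Working within the corridors gives makespan $O(m)$. Using only the corridors of a breadth-first tree of $\Gamma$, Theorem~\ref{thm:steps} gives makespan $O(gm)$ on $O(km)$ nodes, and hence a sum of costs of $O(gkm^2)$. But a schedule of makespan less than $gm$ must send an agent through every corridor, so its sum of costs is $\Omega(m^3)$. Each schedule thus loses a factor of $\Omega(g)$ in one of the two objectives.

\lab{Further questions.}
Neither example rules out a constant-factor approximation for the sum of costs alone, and it would be interesting to find one for an arbitrary number of agents. Our methods also do not cover passages of width one, where a swap cannot be simulated locally. Finally, we do not know the smallest constant for which a simultaneous approximation of makespan and sum of costs exists, even in rectangles.

\begin{thebibliography}{99}\small
\bibitem{AGMW} I.~Abraham, C.~Gavoille, D.~Malkhi, and U.~Wieder. Strong-diameter decompositions of minor free graphs. \emph{Theory Comput. Syst.} 47, 2010.
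\bibitem{AF} R.~Andersen and U.~Feige. Interchanging distance and capacity in probabilistic mappings. arXiv:0907.3631, 2009.
\bibitem{AERW} Y.~Azar, L.~Epstein, Y.~Richter, and G.~J. Woeginger. All-norm approximation algorithms. \emph{J. Algorithms} 52, 2004.
\bibitem{Bhatia} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.
\bibitem{Blum} A.~Blum, P.~Chalasani, D.~Coppersmith, W.~Pulleyblank, P.~Raghavan, and M.~Sudan. The minimum latency problem. In \emph{STOC}, 1994.
\bibitem{DFKMS} E.~D. Demaine, S.~P. Fekete, P.~Keldenich, H.~Meijer, and C.~Scheffer. Coordinated motion planning: Reconfiguring a swarm of labeled robots with bounded stretch. \emph{SIAM J. Comput.} 48, 2019.
\bibitem{FKKNRS} S.~P. Fekete, R.~Kosfeld, P.~Kramer, J.~Neutzner, C.~Rieck, and C.~Scheffer. Coordinated motion planning: Multi-agent path finding in a densely packed, bounded domain. In \emph{ISAAC}, 2024. arXiv:2409.06486.
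\bibitem{Filtser} A.~Filtser. On strong diameter padded decompositions. In \emph{APPROX}, 2019. arXiv:1906.09783.
\bibitem{FF} L.~R. Ford and D.~R. Fulkerson. Constructing maximal dynamic flows from static flows. \emph{Oper. Res.} 6, 1958.
\bibitem{Geft} T.~Geft. Fine-grained complexity analysis of multi-agent path finding on 2D grids. In \emph{SoCS}, 2023.
\bibitem{GP} A.~Goel and I.~Post. One tree suffices: A simultaneous $O(1)$-approximation for single-sink buy-at-bulk. \emph{Theory Comput.} 8, 2012.
\bibitem{GW} M.~X. Goemans and D.~P. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.} 24, 1995.
\bibitem{GY} T.~Guo and J.~Yu. Expected $1.x$ makespan-optimal multi-agent path finding on grid graphs in low polynomial time. \emph{J. Artif. Intell. Res.}, 2024.
\bibitem{HRS} R.~Hassin, R.~Ravi, and F.~S. Salman. Approximation algorithms for a capacitated network design problem. \emph{Algorithmica} 38, 2004.
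\bibitem{KLRTVV} R.~M. Karp, F.~T. Leighton, R.~L. Rivest, C.~D. Thompson, U.~V. Vazirani, and V.~V. Vazirani. Global wire routing in two-dimensional arrays. \emph{Algorithmica} 2, 1987.
\bibitem{Klein} P.~N. Klein. A subset spanner for planar graphs, with application to subset TSP. In \emph{STOC}, 2006.
\bibitem{LMR} F.~T. Leighton, B.~M. Maggs, and S.~B. Rao. Packet routing and job-shop scheduling in $O(\text{congestion}+\text{dilation})$ steps. \emph{Combinatorica} 14, 1994.
\bibitem{MY} L.~McManamon and J.~Yu. Makespan bounds for synchronous pebble motion on graphs. arXiv:2611.05839, 2026.
\bibitem{MT} R.~A. Moser and G.~Tardos. A constructive proof of the general Lov\'asz local lemma. \emph{J. ACM} 57, 2010.
\bibitem{Rothvoss} T.~Rothvo{\ss}. A simpler proof for $O(\text{congestion}+\text{dilation})$ packet routing. In \emph{IPCO}, 2013. arXiv:1206.3718.
\bibitem{CBS} G.~Sharon, R.~Stern, A.~Felner, and N.~R. Sturtevant. Conflict-based search for optimal multi-agent pathfinding. \emph{Artif. Intell.} 219, 2015.
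\bibitem{ST} A.~Srinivasan and C.-P. Teo. A constant-factor approximation algorithm for packet routing and balancing local vs.\ global criteria. \emph{SIAM J. Comput.} 30, 2001.
\bibitem{Stern} R.~Stern et al. Multi-agent pathfinding: Definitions, variants, and benchmarks. In \emph{SoCS}, 2019.
\bibitem{Yu} J.~Yu. Constant factor time optimal multi-robot routing on high-dimensional grids in mostly sub-quadratic time. arXiv:1801.10465, 2018.
\bibitem{YL} J.~Yu and S.~M. LaValle. Structure and intractability of optimal multi-robot path planning on graphs. In \emph{AAAI}, 2013.
\end{thebibliography}

\end{document}
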